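\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\w}{\omega}

\begin{document}
\title[Free Hom and vanishing Ext]{Free Hom and vanishing Ext without semidualizing modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M,N$ be finitely generated modules over a commutative Noetherian local ring $R$, with $\Hom_R(M,N)\cong R$ and $\Ext^{i>0}_R(M,N)=0$. The familiar examples have $M\cong N$ semidualizing. We show that there are many others. The map $M\to N$ generating the Hom module can have an essentially arbitrary kernel or cokernel, $M$ can have depth zero over a Cohen-Macaulay ring of any dimension, and a single $N$ can have uncountably many partners $M$. The same construction gives two Gorenstein quotients of a Gorenstein ring that are Tor-independent and have a non-Gorenstein tensor product.
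\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring, and consider two finitely generated modules $M$ and $N$ over it. This paper asks how much is known about $M$ and $N$ once $\Hom_R(M,N)$ is free and the higher Ext modules vanish.

Under extra hypotheses a great deal is known. Vasconcelos showed that a torsion-free module over a one-dimensional Gorenstein ring is free when its endomorphism ring is (\cite{Va68}). Huneke and Leuschke used a free summand of the endomorphism ring to prove cases of the Auslander-Reiten conjecture (\cite{HL04}). Dao, Eghbali and Lyle allowed two different modules: if $\Hom_R(M,N)$ is nonzero and free, $\Ext^i_R(M,N)=0$ for $0<i<\depth R$, $\depth M\geq \depth R$, and $N$ is a syzygy of a module of depth at least $\depth R$, then $N$ is free (\cite[Corollary 3.7]{DEL}). See \cite{DG23, GT21} for later criteria of this kind.

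Some extra hypothesis is needed, because a semidualizing module $C$, for instance a canonical module, satisfies $\Hom_R(C,C)\cong R$ and $\Ext^{i>0}_R(C,C)=0$. One might hope that these modules are the only obstruction, at least when the assumptions on Hom and Ext are as strong as possible. Call $(M,N)$ a \emph{unit pair} if
\[\Hom_R(M,N)\cong R\qquad\text{and}\qquad \Ext^{i>0}_R(M,N)=0.\]
Is every unit pair of the form $(C,C)$? If so, a local ring would have only finitely many unit pairs, by the theorem of Nasseh and Sather-Wagstaff (\cite{NS17}, see also \cite{CS08}).

Sections \ref{pairs} and \ref{when} collect the evidence in favor. A generator $\varphi\colon M\to N$ of the Hom module is injective on $\Tor(k,-)$ and surjective on $\Ext(k,-)$. It is bijective as soon as the first two Betti numbers of $M$ and $N$ agree, and it is always bijective over Gorenstein rings.

In Section \ref{far} we show that the answer is nevertheless no, and that essentially any module can measure the difference between $M$ and $N$. Here is the main result.

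\setcounter{section}{4}
\setcounter{theorem}{4}
\begin{theorem}
Let $\Gamma$ be a local ring whose residue field has a unit of infinite order, and let $Z$ be any finitely generated $\Gamma$-module. For each of the sequences
\[0\to Z\to M\xrightarrow{\varphi} N\to Z\to 0,\]
\[0\to M\xrightarrow{\varphi} N\to Z\to 0,\qquad 0\to Z\to M\xrightarrow{\varphi} N\to 0\]
there are a local ring $R$ mapping onto $\Gamma$ and a unit pair $(M,N)$ over $R$ whose generator $\varphi$ fits into an exact sequence of that form.
\end{theorem}

The smallest of these examples is a standard graded algebra with Hilbert function $(1,8,15)$, and all verifications can be done by hand. Section \ref{other} draws some consequences. The finiteness theorem for semidualizing modules does not extend to pairs:

\setcounter{section}{5}
\setcounter{theorem}{0}
\begin{theorem}
Let $k$ be an uncountable field. There are a one-dimensional Cohen-Macaulay local $k$-algebra $R$ and an $R$-module $N$ such that $(M,N)$ is a unit pair for uncountably many pairwise non-isomorphic modules $M$.
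\end{theorem}
\setcounter{section}{1}
\setcounter{theorem}{0}

In addition, the depth of $M$ can take any value allowed by the ring (Corollary \ref{depth}), and a canonical module can be the Tor-independent tensor product of two modules that are not semidualizing (Corollary \ref{factor}). Finally, two Gorenstein subschemes of a Gorenstein scheme can meet Tor-independently in a scheme that is not Gorenstein (Theorem \ref{intersection}).

The construction starts from a non-periodic complex with constant ranks that goes back to Gasharov and Peeva (\cite{GP90}), in the form used by Jorgensen and \c{S}ega (\cite{JS04}, see also \cite{JS06}). The idea of a module on which such a complex fails to be exact at just two adjacent places is also due to Jorgensen and \c{S}ega. We add two things. One is a module on which the complex stays exact while its dual does not (Lemma \ref{test}). The other is a change of rings that turns this asymmetry into a unit pair (Theorem \ref{construction}).

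The problem that motivates much of this subject is the Auslander-Reiten conjecture. It was recently disproved for noncommutative Artin algebras (\cite{OA26}), the related Huneke-Wiegand conjecture has been disproved as well (\cite{CGI26, Ph26}), and Lyle has proved it for graded reduced Gorenstein rings (\cite{Ly26}). This paper does not settle the conjecture for commutative rings, or for commutative Gorenstein rings. What it shows is that the conditions on $\Hom_R(M,N)$ and $\Ext_R(M,N)$ alone, even in their strongest form, do not reduce the study of two modules to that of one.

\section{Unit pairs}\label{pairs}

All rings are commutative and Noetherian, and all modules are finitely generated. Over a local ring $(R,\m,k)$ we write $\beta_i(X)=\dim_k\Tor^R_i(k,X)$ and $\mu^i(X)=\dim_k\Ext^i_R(k,X)$. The \emph{type} of a nonzero module $X$ is $\mu^{\depth X}(X)$. A module $C$ is \emph{semidualizing} if the homothety map $R\to\RHom_R(C,C)$ is an isomorphism in the derived category. The trivial extension of a ring $S$ by a module $U$ is written $S\ltimes U$.

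A \emph{generator} of a unit pair $(M,N)$ is a basis $\varphi$ of the free module $\Hom_R(M,N)$. It is unique up to a unit of $R$.

\begin{remark}\label{basic}
Let $(M,N)$ be a unit pair with generator $\varphi$.
\begin{enumerate}
\item Both $M$ and $N$ are faithful, since their annihilators kill $\Hom_R(M,N)$.
\item The isomorphism $R\to\RHom_R(M,N)$ given by $\varphi$ factors through each of the maps
\[\RHom_R(M,M)\xrightarrow{\RHom(M,\varphi)}\RHom_R(M,N)\xleftarrow{\RHom(\varphi,N)}\RHom_R(N,N),\]
by way of the homothety. So both maps are split epimorphisms in the derived category.
\end{enumerate}
\end{remark}

For modules $X,Y$, adjunction identifies $\RHom_R(k,\RHom_R(X,Y))$ with $\RHom_k(k\otimes^{\mathbf L}_RX,\RHom_R(k,Y))$. Taking cohomology gives the standard isomorphism
\begin{equation}\label{kunneth}
\Ext^n_R(k,\RHom_R(X,Y))\cong\bigoplus_{i+j=n}\Hom_k\big(\Tor_i^R(k,X),\Ext^j_R(k,Y)\big),
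\end{equation}
which is natural in $X$ and $Y$.

\begin{prop}\label{split}
Let $(M,N)$ be a unit pair with generator $\varphi$.
\begin{enumerate}
\item $\depth N=\depth R$, and the type of $R$ is $\beta_0(M)$ times the type of $N$.
\item $\Tor^R_i(k,\varphi)$ is injective and $\Ext^i_R(k,\varphi)$ is surjective for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{kunneth} we have $\mu^n(R)=\sum_{i+j=n}\beta_i(M)\mu^j(N)$, which gives (1). For (2), the two maps in Remark \ref{basic} remain surjective after applying $\Ext^n_R(k,-)$. Now use the naturality of \eqref{kunneth}, together with $\Tor_0^R(k,M)\neq0$ and $\Ext^{\depth R}_R(k,N)\neq 0$.
\end{proof}

In particular $\depth M\leq\depth R$, and $\beta_i(M)\leq\beta_i(N)$ for all $i$.

\section{When is $M\cong N$?}\label{when}

\begin{theorem}\label{criteria}
For a unit pair $(M,N)$ with generator $\varphi$, the following are equivalent.
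\begin{enumerate}
\item $\varphi$ is an isomorphism.
\item $M\cong N$.
\item $\beta_0(M)=\beta_0(N)$ and $\beta_1(M)=\beta_1(N)$.
\item $M$ is semidualizing.
\item $N$ is semidualizing.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies all the others, and (2) implies (3).

Assume (3). By Proposition \ref{split}, $\Tor_i^R(k,\varphi)$ is bijective for $i=0,1$. So $\varphi$ is surjective, and the long exact sequence of Tor gives $k\otimes_R\ker\varphi=0$. This proves (1).

Assume (4). Then $\RHom(M,\varphi)$ is an isomorphism by Remark \ref{basic}. By \eqref{kunneth}, $\Ext^j_R(k,\varphi)$ is bijective for all $j$. The cone of $\varphi$ is then a bounded complex of finitely generated modules that is killed by $\RHom_R(k,-)$, so it is exact. This proves (1).

Assume (5). Then $\RHom(\varphi,N)$ is an isomorphism. By \eqref{kunneth}, $\Tor_i^R(k,\varphi)$ is bijective for all $i$, which gives (3).
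\end{proof}

We call a unit pair \emph{diagonal} if it satisfies these conditions.

\begin{cor}\label{smalltype}
Let $(M,N)$ be a unit pair.
\begin{enumerate}
\item If $R$ has type one, for example if $R$ is Gorenstein, then $M\cong N\cong R$.
\item If $R$ is Cohen-Macaulay of prime type with canonical module $\w$, then $M\cong N\cong R$ or $M\cong N\cong\w$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\beta_0(M)=1$, then $M\cong R$ because $M$ is faithful, and $N\cong\Hom_R(M,N)\cong R$. By Proposition \ref{split} this covers (1), and in (2) it leaves the case where $N$ is maximal Cohen-Macaulay of type one. Being faithful, $N$ is then isomorphic to $\w$ by \cite[Proposition 3.3.13]{BH93}, and Theorem \ref{criteria} applies.
\end{proof}

\section{How far can $M$ be from $N$?}\label{far}

We first reduce the construction of unit pairs to a question about a single complex. Let $S$ be a local ring and write $(-)^*=\Hom_S(-,S)$. A complex
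\[F:\quad\cdots\to F_1\xrightarrow{d_1}F_0\xrightarrow{d_0}F_{-1}\to\cdots\]
of finitely generated free modules is \emph{totally acyclic} if $F$ and $F^*$ are exact. For an $S$-module $T$ we set
\[H_i(F;T)=H_i(F\otimes_ST)\qquad\text{and}\qquad H^i(F;T)=H^i(\Hom_S(F,T)),\]
where $\Hom_S(F_i,T)$ sits in cohomological degree $i$. The next lemma is well known; compare \cite{AB69}.

\begin{lem}\label{tate}
Let $F$ be totally acyclic and $U=\coker d_1$. For $i>0$ one has
\begin{align*}
\Tor_i^S(U,T)&=H_i(F;T), & \Ext^i_S(U^*,T)&=H_{-i-1}(F;T),\\
\Ext^i_S(U,T)&=H^i(F;T), & \Tor_i^S(U^*,T)&=H^{-i-1}(F;T).
\end{align*}
The natural maps fit into exact sequences
\[0\to H_0(F;T)\to U\otimes_ST\to\Hom_S(U^*,T)\to H_{-1}(F;T)\to0,\]
\[0\to H^{-1}(F;T)\to U^*\otimes_ST\to\Hom_S(U,T)\to H^{0}(F;T)\to0.\]
\end{lem}

\begin{proof}
The complex $\cdots\to F_1\to F_0$ resolves $U$, and $\cdots\to F_{-2}^*\to F_{-1}^*$ resolves $U^*$. This gives the four formulas. It also gives $U\otimes T=\coker(d_1\otimes T)$ and $\Hom(U^*,T)=\ker(d_{-1}\otimes T)$, and the natural map between them is induced by $d_0\otimes T$. This is the first sequence. The second follows in the same way from $F^*$.
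\end{proof}

Put $A=S\ltimes U$. The $A$-module $A^*$ is semidualizing; this source of examples goes back to Golod (\cite{Go84}, see also \cite{Ch01}). There are two ways to extend it along a map $S\to B$, namely $A^*\otimes_SB$ and $\Hom_S(A,B)$. They can form a unit pair even when they differ.

\begin{theorem}\label{construction}
Let $F$ be a totally acyclic complex over $S$, let $U=\coker d_1$, and let $T$ be an $S$-module. Assume that
\begin{enumerate}
\item $H_i(F;T)=0$ for all $i$;
\item $H^i(F;T)=0$ for all $i\neq-1,0$.
\end{enumerate}
Set
\[A=S\ltimes U,\quad B=S\ltimes T,\quad R=A\otimes_SB,\quad M=A^*\otimes_SB,\quad N=\Hom_S(A,B),\]
and define $\varphi\colon M\to N$ by $\varphi(f\otimes v)(u)=f(u)v$. Then $R$ is local and $(M,N)$ is a unit pair over $R$ with generator $\varphi$. Moreover
\[\ker\varphi\cong H^{-1}(F;T)\qquad\text{and}\qquad\coker\varphi\cong H^0(F;T),\]
where $R$ acts on the right-hand sides through the projection $R\to S$.
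\end{theorem}

\begin{proof}
The ring $R$ is module-finite over $S$, and the kernel of $R\to S$ is nilpotent, so $R$ is local. The map $\varphi$ is linear over $A$ and over $B$, hence over $R$. By Lemma \ref{tate} and the two assumptions, for all $i>0$ we have
\begin{equation}\label{four}
\Tor_i^S(A,B)=\Tor_i^S(A^*,B)=\Ext^i_S(A,B)=\Ext^i_S(A^*,B)=0,
\end{equation}
and the natural map
\begin{equation}\label{eval}
A\otimes_SB\to\Hom_S(A^*,B),\qquad u\otimes v\mapsto\big(f\mapsto f(u)v\big)
\end{equation}
is bijective.

Let $P$ be a resolution of $A^*$ by finitely generated free $A$-modules. Since $\Tor^S_{i>0}(A,B)=0$, the complex $P\otimes_AR=P\otimes_SB$ computes $\Tor^S(A^*,B)$. By \eqref{four} it is therefore a free resolution of $M$ over $R$. Adjunction gives
\[\Hom_R(P\otimes_AR,N)\cong\Hom_A(P,\Hom_S(A,B))\cong\Hom_S(P,B).\]
Since $\Ext^{i>0}_S(A,B)=0$, the last complex computes $\Ext_S(A^*,B)$. Thus
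\[\Ext^i_R(M,N)\cong\Ext^i_S(A^*,B)\qquad\text{for all } i\geq0.\]
For $i>0$ this is zero by \eqref{four}. For $i=0$ the isomorphism sends $g$ to the map $f\mapsto g(f\otimes1)(1)$, so it sends $(u\otimes v)\varphi$ to $f\mapsto f(u)v$. As \eqref{eval} is bijective, $\Hom_R(M,N)$ is free on $\varphi$.

The decompositions $A=S\oplus U$ and $B=S\oplus T$ split $\varphi$, as an $S$-linear map, into four summands. Three of them involve a copy of $S$ and are bijective. The fourth is the natural map $U^*\otimes T\to\Hom(U,T)$. So Lemma \ref{tate} identifies $\ker\varphi$ and $\coker\varphi$ as $S$-modules.

It remains to check that $U$ and $T$ act on them as zero. The kernel is an $R$-submodule contained in the summand $U^*\otimes T$. That summand is killed by $T$ and is carried by $U$ into the different summand $S^*\otimes T$, so both kill the kernel. For the cokernel, note that
\[UN\subseteq\Hom_S(A/U,B)=\varphi(S^*\otimes B)\qquad\text{and}\qquad TN=\varphi(A^*\otimes T).\qedhere\]
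\end{proof}

Next we produce $F$ and $T$. Let $\Lambda$ be a local ring and $q\in\Lambda$ a unit whose residue class has infinite order. Set
\[S=\Lambda[a,b,x,y]/\big(a^2,\ b^2,\ x^2,\ xy,\ y^2,\ (qa+b)x,\ (a+b)y\big).\]
If $S'=\Lambda[a,b]/(a^2,b^2)$, then $S$ is the trivial extension of $S'$ by $S'/(qa+b)\oplus S'/(a+b)$. So $S$ is local, and it is free over $\Lambda$ on $1,a,b,x,y,ab,ax,ay$. For $i\in\mathbb Z$ let $F_i=S^2$ and
\[d_i=\begin{pmatrix}a&q^ix\\ y&b\end{pmatrix}\colon F_i\to F_{i-1}.\]
These are the matrices of \cite{JS04}. We include a proof of the following fact, since we need it over a general base.

\begin{lem}\label{acyclic}
$F$ is a totally acyclic complex, and it is split exact over $\Lambda$.
\end{lem}

\begin{proof}
The entries of $d_id_{i+1}$ are $a^2+q^ixy$, $q^i(qa+b)x$, $(a+b)y$ and $q^{i+1}xy+b^2$, so $F$ is a complex. A complex of finitely generated free modules over a local ring is split exact if it is exact modulo the maximal ideal. So we may assume that $\Lambda$ is a field. As $\dim_\Lambda S^2=16$, it suffices to show that each $d_i$ and each transpose $d_i^{T}$ has an image of dimension at least $8$.

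The columns $c_1=(a,y)$ and $c_2=(q^ix,b)$ of $d_i$ are independent and of degree one. In degree two the image contains the six independent vectors
\begin{gather*}
xc_1=(ax,0),\quad yc_1=(ay,0),\quad ac_1=(0,ay),\quad bc_1=(ab,-ay),\\
xc_2=(0,-qax),\quad ac_2=(q^iax,ab).
\end{gather*}
Likewise the columns $r_1=(a,q^ix)$ and $r_2=(y,b)$ of $d_i^T$ are independent, and so are
\begin{gather*}
xr_1=(ax,0),\quad yr_1=(ay,0),\quad ar_1=(0,q^iax),\quad br_1=(ab,-q^{i+1}ax),\\
yr_2=(0,-ay),\quad ar_2=(ay,ab).\qedhere
\end{gather*}
\end{proof}

Let $V$ be a $\Lambda$-module and $t$ an element of the maximal ideal of $\Lambda$. Consider the matrices
\[P_a=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad P_b=\begin{pmatrix}0&1\\1&-1-t\end{pmatrix},\quad P_x=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad P_y=\begin{pmatrix}0&0\\1&0\end{pmatrix}.\]
Let $T=V^2\oplus V^2$, and let each variable $z\in\{a,b,x,y\}$ act by $z\cdot(v,w)=(0,P_zv)$. Every product of two variables acts as zero, so $T$ is an $S$-module. We refer to the two copies of $V^2$ as its upper and lower layers. The fact that $P_xP_y\neq P_yP_x$ lets $T$ distinguish $F$ from its dual.

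\begin{lem}\label{test}
We have $H_i(F;T)=0$ for all $i$, and $H^i(F;T)=0$ for $i\neq-1,0$. Furthermore
\[H^{-1}(F;T)\cong(0:_Vt)\qquad\text{and}\qquad H^0(F;T)\cong V/tV,\]
and both modules are killed by $a,b,x,y$.
\end{lem}

\begin{proof}
Each term of $F\otimes T$ and of $\Hom(F,T)$ is $T^2$, with upper and lower layers $V^4$. Each differential kills the lower layer and maps the upper layer to the lower layer of the next term. For $d_i\otimes T$ and $\Hom(d_i,T)$ these maps are, respectively,
\[D_i=\begin{pmatrix}P_a&q^iP_x\\P_y&P_b\end{pmatrix}\qquad\text{and}\qquad D^i=\begin{pmatrix}P_a&P_y\\q^iP_x&P_b\end{pmatrix}.\]
So, as $\Lambda$-modules,
\[H_i(F;T)=\ker D_i\oplus\coker D_{i+1},\qquad H^i(F;T)=\ker D^{i+1}\oplus\coker D^i.\]

Since $P_a$ is the identity, row and column operations reduce $D_i$ and $D^i$ to an identity block together with
\[P_b-q^iP_yP_x=\begin{pmatrix}0&1\\1&-1-t-q^i\end{pmatrix}\quad\text{and}\quad P_b-q^iP_xP_y=\begin{pmatrix}-q^i&1\\1&-1-t\end{pmatrix}\]
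respectively. The first has determinant $-1$, so every $D_i$ is invertible. The second shows that $D^i$ is equivalent to $\diag(1,1,1,q^i(1+t)-1)$. The last entry is a unit for $i\neq0$, and it equals $t$ for $i=0$. This gives the stated $\Lambda$-modules.

Finally, $H^0(F;T)$ is a quotient of a lower layer, and in $H^{-1}(F;T)$ the whole lower layer consists of boundaries. So the variables kill both.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a local ring whose residue field has a unit of infinite order, and let $Z$ be any finitely generated $\Gamma$-module. For each of the sequences
\begin{enumerate}
\item $0\to Z\to M\xrightarrow{\varphi} N\to Z\to 0$,
\item $0\to M\xrightarrow{\varphi} N\to Z\to 0$,
\item $0\to Z\to M\xrightarrow{\varphi} N\to 0$
\end{enumerate}
there are a local ring $R$ mapping onto $\Gamma$ and a unit pair $(M,N)$ over $R$ whose generator $\varphi$ fits into an exact sequence of that form.
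\end{theorem}

\begin{proof}
For (1), take $\Lambda=\Gamma$, $t=0$ and $V=Z$. Lemmas \ref{acyclic} and \ref{test} show that Theorem \ref{construction} applies, with $H^{-1}(F;T)\cong H^0(F;T)\cong Z$.

For (2), let $\n$ be the maximal ideal of $\Gamma$, and take $\Lambda=\Gamma[t]_{(\n,t)}$ and $V=Z\otimes_\Gamma\Lambda$. Then $t$ is regular on $V$ and $V/tV=Z$. So $H^0(F;T)\cong Z$ is the only nonzero cohomology, and Theorem \ref{construction} applies again.

For (3), keep the data of (2) and replace $F$ by the shifted complex $F'$ with $F'_i=F_{i+1}$. Now the only nonzero cohomology is $H^{-1}(F';T)\cong Z$.

In each case $R$ acts on $Z$ through the surjections $R\to S\to\Lambda\to\Gamma$.
\end{proof}

By Theorem \ref{criteria}, none of these pairs is diagonal when $Z\neq0$. The condition on the residue field can be arranged for any $\Gamma$ by the faithfully flat extension $\Gamma\to\Gamma[q]_{\n[q]}$.

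\begin{example}\label{small}
Take $\Gamma=Z=k$, a field with a unit of infinite order. Then $V=\Lambda$. The summands of
\[R=S\oplus U\oplus T\oplus(U\otimes_ST)\]
are free over $\Lambda$ of ranks $8,8,4,4$. For $U$ this follows from Lemma \ref{acyclic} and its proof. The module $U\otimes T$ is the upper layer of $T^2$, because the matrices $D_i$ are invertible.

In case (1), $R$ is a $k$-algebra of dimension $24$. Give degree one to $a,b,x,y$, to the two generators of $U$, and to the upper layer of $T$. Then $R$ is standard graded with Hilbert function $(1,8,15)$. So non-diagonal unit pairs already occur when $\m^3=0$.

In cases (2) and (3), $R$ is free of rank $24$ over $k[t]_{(t)}$, so it is Cohen-Macaulay of dimension one. In case (2), $M$ is a maximal submodule of $N$. In case (3), $M$ has depth zero.
\end{example}

\section{Some further applications}\label{other}

Once one maximal submodule of $N$ is a partner of $N$, a very general one is too.

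\begin{theorem}\label{family}
Let $k$ be an uncountable field. There are a one-dimensional Cohen-Macaulay local $k$-algebra $R$ and an $R$-module $N$ such that $(M,N)$ is a unit pair for uncountably many pairwise non-isomorphic modules $M$.
\end{theorem}

\begin{proof}
Take $R$ and $N$ from case (2) of Example \ref{small}. Then $\depth N=1$ by Proposition \ref{split}. For $0\neq\psi\in\Hom_R(N,k)$ put $M_\psi=\ker\psi$. There is an exact sequence
\begin{multline*}
0\to\Hom(N,N)\to\Hom(M_\psi,N)\to\Ext^1(k,N)\\
\xrightarrow{\psi^1}\Ext^1(N,N)\to\Ext^1(M_\psi,N)\to\cdots
\end{multline*}
where $\psi^i=\Ext^i(\psi,N)$. For one map $\psi_0$ we know that $(M_{\psi_0},N)$ is a unit pair generated by the inclusion. It follows that $\Hom(N,N)$ is free on the identity and that $\psi_0^i$ is bijective for all $i>0$. Conversely, if every $\psi^i$ with $i>0$ is bijective, the same sequence shows that $(M_\psi,N)$ is a unit pair generated by the inclusion.

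The module $N$ is not cyclic. Otherwise it would be free, being faithful, and the pair would be diagonal. So we can choose $\psi_1\in\Hom(N,k)$ independent of $\psi_0$. For each $i>0$, the map $\psi_0^i+c\psi_1^i$ between finite-dimensional vector spaces is bijective at $c=0$, hence for all but finitely many $c\in k$. This gives uncountably many distinct submodules $M_\psi$, with $\psi=\psi_0+c\psi_1$, that form a unit pair with $N$.

Suppose two of them, $M_\psi$ and $M_{\psi'}$, are isomorphic. The composite $M_\psi\cong M_{\psi'}\subseteq N$ generates $\Hom(M_\psi,N)$, so it is a unit times the inclusion. Comparing images gives $M_\psi=M_{\psi'}$.
\end{proof}

For the rest of the paper, $k$ is any field with a unit of infinite order. The next result shows that the inequality $\depth M\leq\depth R$ from Section \ref{pairs} is the only restriction on the depth of $M$.

\begin{cor}\label{depth}
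For all integers $0\leq e\leq d$ there are a $d$-dimensional Cohen-Macaulay local ring $R$, essentially of finite type over $k$, and a non-diagonal unit pair $(M,N)$ over $R$ with $\depth M=e$.
\end{cor}

\begin{proof}
If $e=d$, adjoin $d$ variables to the Artinian example and localize. Otherwise put $n=d-e$, and let $(R_1,M_1,N_1)$ be case (3) of Example \ref{small}. With tensor products taken over $k$, let $R$, $M$ and $N$ be the localizations of
\[R_1^{\otimes n}[z_1,\dots,z_e],\qquad M_1^{\otimes n}[z_1,\dots,z_e],\qquad N_1^{\otimes n}[z_1,\dots,z_e]\]
at the maximal ideal generated by the $z_j$ and the maximal ideals of the factors.

Before localization, the ring is free of finite rank over a localization of a polynomial ring in $d$ variables. So $R$ is Cohen-Macaulay of dimension $d$. Tensoring free resolutions and applying the K\"unneth formula shows that $(M,N)$ is a unit pair. The $z_j$ form a regular sequence on $M$. The quotient contains $k$, because $M_1$ does. Hence $\depth M=e<d=\depth N$.
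\end{proof}

A semidualizing module $C$ over a Cohen-Macaulay ring with canonical module $\w$ gives a Tor-independent factorization $\w\cong C\otimes_R\Hom_R(C,\w)$. Not every such factorization arises in this way.

\begin{cor}\label{factor}
Let $R$ be Cohen-Macaulay with canonical module $\w$, let $(M,N)$ be a non-diagonal unit pair, and put $L=\Hom_R(N,\w)$. Then $M\otimes_RL\cong\w$ and $\Tor^R_{i>0}(M,L)=0$, but neither $M$ nor $L$ is semidualizing.
\end{cor}

\begin{proof}
By Proposition \ref{split}, $N$ is maximal Cohen-Macaulay, so $N\cong\RHom_R(L,\w)$. Therefore
\[\RHom_R(M\otimes^{\mathbf L}_RL,\w)\cong\RHom_R(M,N)\cong R.\]
Dualizing into $\w$ once more gives $M\otimes^{\mathbf L}_RL\cong\w$. If $L$ were semidualizing, then so would be $N$, since $\RHom_R(N,N)\cong\RHom_R(L,L)$. Now apply Theorem \ref{criteria}.
\end{proof}

\begin{remark}
For $e<d$, Corollaries \ref{depth} and \ref{factor} give Tor-independent modules with
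\[\depth M+\depth L=e+d<2d=\depth R+\depth(M\otimes_RL).\]
So they violate Auslander's depth formula. That this formula can fail is already known; see \cite{KLS25}. The additional feature here is that the tensor product is the canonical module.
\end{remark}

Our last application concerns intersections. Let $Q$ be a Gorenstein local ring, and let $Q/I$ and $Q/J$ be Tor-independent Gorenstein quotients. If $Q/I$ has finite projective dimension, its self-dual resolution stays a resolution modulo $J$, so $Q/(I+J)$ is Gorenstein. The finiteness assumption cannot be dropped.

\begin{theorem}\label{intersection}
There are a Gorenstein local $k$-algebra $Q$ and ideals $I,J$ such that $Q/I$ and $Q/J$ are Gorenstein and $\Tor^Q_{i>0}(Q/I,Q/J)=0$, while $Q/(I+J)$ is an Artinian ring that is not Gorenstein.
\end{theorem}

\begin{proof}
Take $S,F,T$ as in Section \ref{far}, with $\Lambda=V=k$ and $t=0$. The ring $G=S\ltimes\Hom_k(S,k)$ is Artinian and Gorenstein. In this proof $(-)^*$ denotes the exact functor $\Hom_G(-,G)$.

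The complex $F\otimes_SG$ is the direct sum of $F$ and the $k$-dual of $\Hom_S(F,S)$. So it is exact, and hence totally acyclic over $G$. Let $U=\coker(d_1\otimes G)$, and view $T$ as a $G$-module through $G\to S$. By Lemmas \ref{tate} and \ref{test}, for $X\in\{U,U^*\}$ and $i>0$ we have
\[\Tor_i^G(X,T)=0\qquad\text{and}\qquad\Tor_i^G(X,T^*)\cong\Ext^i_G(X,T)^*=0,\]
and the natural map $U^*\otimes_GT\to\Hom_G(U,T)$ has kernel $k$.

Set
\[A=(G\ltimes U)\ltimes(G\ltimes U)^*\qquad\text{and}\qquad B=(G\ltimes T)\ltimes(G\ltimes T)^*.\]
Each is the trivial extension of an Artinian local ring by its canonical module, so each is Gorenstein. As $G$-modules, $A=G^2\oplus U\oplus U^*$ and $B=G^2\oplus T\oplus T^*$. Hence $\Tor^G_{i>0}(A,B)=0$.

We claim that the Artinian local ring $R=A\otimes_GB$ is not Gorenstein. Since $A^*\cong A$ as $A$-modules, there is an $R$-linear map
\[\theta\colon R\cong A^*\otimes_GB\to\Hom_G(A,B).\]
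Over $G$ it has $U^*\otimes T\to\Hom(U,T)$ as a direct summand, so $\ker\theta$ is a nonzero ideal of $R$. On the other hand, let $K\subseteq(G\ltimes T)^*\subseteq B$ consist of the functionals that vanish on $T$. This is an ideal of $B$, and over $G$ it is a free direct summand of rank one. So $A\otimes_GK$ is a nonzero ideal of $R$, and $\theta$ maps it isomorphically onto $\Hom_G(A,K)$. Thus $R$ has two nonzero ideals with zero intersection, which proves the claim.

Finally, choose surjections $G[\underline u]\to A$ and $G[\underline v]\to B$ from polynomial rings, sending the variables into the maximal ideals. Let $Q$ be the localization of $G[\underline u,\underline v]$ at the origin. Let $Q/I$ and $Q/J$ be the corresponding localizations of $A[\underline v]$ and $B[\underline u]$. All three rings are Gorenstein. If $P$ is a free resolution of $A$ over $G[\underline u]$, then $P[\underline v]$ resolves $A[\underline v]$, and
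\[P[\underline v]\otimes_{G[\underline u,\underline v]}B[\underline u]\cong P\otimes_GB.\]
It follows that $\Tor_i^Q(Q/I,Q/J)\cong\Tor_i^G(A,B)$. This is zero for $i>0$, and for $i=0$ it gives $Q/(I+J)\cong R$.
\end{proof}

\end{document}
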